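\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title[Approximate lattices and a finite random walk]{Kazhdan- and Haagerup-type
properties of approximate lattices via a finite random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Bj\"orklund and Hartnick which transfer
Kazhdan- and Haagerup-type properties between a locally compact group and its
uniform approximate lattices, including the versions for $L^p$-spaces and for
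(weak) quasi-cocycles. The original proof of the Kazhdan part rests on a theorem
of Ozawa, and through it on double ergodicity of Poisson boundaries. We use
instead a union bound for a random walk of finite length. The argument covers all
Meyer sets and all strong uniform approximate lattices at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniform approximate lattices}
The subject of this article is the passage of rigidity properties between a
locally compact second countable (lcsc) group $G$ and its approximate lattices.
A subset $\Lambda\subset G$ is a \emph{uniform approximate lattice} \cite{BH1} if
\begin{itemize}
\item $e\in\Lambda=\Lambda^{-1}$, and $\Lambda^2\subset\Lambda F$ for a finite
set $F\subset G$;
\item $\Lambda$ is uniformly discrete, and $G=\Lambda K$ for a compact set
$K\subset G$.
\end{itemize}
The countable group $\Lambda^\infty$ which it generates is called its
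\emph{enveloping group} and is given the discrete topology.

Two classes of examples matter here. First, $\Lambda$ is called \emph{strong} if
there is a $G$-invariant probability measure on its \emph{hull} $X_\Lambda$, the
closure of $\{g\Lambda\mid g\in G\}$ in the Chabauty--Fell space of closed subsets
of $G$. Second, a \emph{model set} is a set of the form
\[
\Lambda(W):=\mathrm{pr}_G\bigl(\Gamma\cap(G\times W)\bigr),
\]
where $H$ is a lcsc group, $\Gamma<G\times H$ is a uniform lattice and
$W\subset H$ is compact. One also asks that $W$ have non-empty interior and that
$\Gamma$ project injectively to $G$ and densely to $H$, although our proof does
not use this.\footnote{Allowing non-uniform lattices would add no cases to the
theorems below. If $G=\Lambda(W)K$ with $K$ compact and $V\subset H$ is a compact
identity neighbourhood, then density of the projection gives
$G\times H=\Gamma(G\times V)=\Gamma(K\times W^{-1}V)$, so $\Gamma$ is uniform.}
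The model set has \emph{almost connected type} if $H$ is almost connected.
Relatively dense subsets of model sets are called \emph{Meyer sets}.

\subsection{Kazhdan-type and Haagerup-type properties}
Fix $p\in[1,\infty)$ and a class $\cE$ of separable real Banach spaces which is
\emph{$L^p$-closed}, meaning that $L^p(X,\nu;E)\in\cE$ whenever $E\in\cE$ and
$(X,\nu)$ is a standard probability space. The main example is the class of
separable $L^p$-spaces. We write $O(E)$ for the group of surjective linear
isometries of $E$, with the strong operator topology.

Let $J$ be a lcsc group and $E\in\cE$. Consider Borel maps $\pi:J\to O(E)$ and
$b:J\to E$ such that $b$ is bounded on compact sets and
\begin{equation}\label{Defect}
D(b):=\sup_{g,h\in J}\|b(gh)-b(g)-\pi(g)b(h)\|<\infty.
\end{equation}
Then $b$ is called a \emph{weak quasi-cocycle}, with linear part $\pi$. It is a
\emph{quasi-cocycle} if $\pi$ is a homomorphism, and a \emph{cocycle} if in
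addition $D(b)=0$ and both maps are continuous. It is \emph{proper on} a set
$A\subset J$ if $\{g\in A\mid\|b(g)\|\le R\}$ is relatively compact in $J$ for
every $R$.

\begin{definition}[\cite{BH2}]
Relative to a subset $A$, the group $J$ has Property (F$\cE$), (FF$\cE$) or
(FFF$\cE$) if every cocycle, quasi-cocycle or weak quasi-cocycle, respectively,
is bounded on $A$. These are the \emph{Kazhdan-type properties}. It is
a-F$\cE$-menable, a-FF$\cE$-menable or a-FFF$\cE$-menable relative to $A$ if some
map of the respective kind is proper on $A$. These are the \emph{Haagerup-type
properties}.

For any such property $\mathcal P$, we say that $G$ has $\mathcal P$ if it has
$\mathcal P$ relative to $G$, and that $(\Lambda,\Lambda^\infty)$ has
$\mathcal P$ if $\Lambda^\infty$ has $\mathcal P$ relative to $\Lambda$.
\end{definition}

For Hilbert spaces the Kazhdan-type properties are Kazhdan's (T), the Property
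(TT) of Burger and Monod \cite{BM1,BM2}, and Ozawa's (TTT) \cite{Oz}. Property
(T) relative to a subset was introduced by Cornulier \cite{Co}.

\subsection{Main result}
We shall prove the following theorem.

\begin{theorem}\label{Main}
Let $\Sigma$ be a uniform approximate lattice in a lcsc group $G$. Suppose that
$\Sigma$ is contained in a strong uniform approximate lattice or in a model set.
Then a property of Kazhdan type or of Haagerup type holds for $G$ if and only if
it holds for $(\Sigma,\Sigma^\infty)$.
\end{theorem}

This contains both main theorems of Bj\"orklund and Hartnick. They treat the
Haagerup-type properties when $\Sigma$ lies in a strong uniform approximate
lattice \cite[Thm.~1.6]{BH2}, and the Kazhdan-type properties when $\Sigma$ is a
model set, or a Meyer set inside a model set of almost connected type
\cite[Thm.~1.9]{BH2}. Their standing assumptions that $p>1$ and that the spaces
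in $\cE$ be uniformly convex will not be needed.

\begin{remark}
For Property (T) itself there are other proofs, based on unitary
representations. Chifan and Ioana \cite{CI} dealt with model sets by means of
Cornulier's resolutions. Machado \cite{Ma1} dealt with $\star$-approximate
lattices, which include the strong ones and need not be uniform. These works do
not address quasi-cocycles or general classes $\cE$. Machado has also shown that
$\Lambda^8$ contains a model set whenever $\Lambda$ is strong \cite{Ma2}, so the
two hypotheses in Theorem~\ref{Main} are closely related. We use none of these
results.
\end{remark}

\subsection{On the proof}
We keep from \cite{BH2} the idea of inducing $b$ from $\Sigma^\infty$ to a map
$\widehat b$ on $G$, a construction which is classical for lattices (see e.g.\
\cite{Sh}). Our proof that induction preserves properness is also essentially
theirs. The hard step is to show that $b$ is bounded on $\Sigma$ when
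$\widehat b$ is bounded. For this Bj\"orklund and Hartnick induce to $G\times H$
and apply Ozawa's theorem on length functions on measured groupoids
\cite[Thm.~C]{Oz}. They turn its almost-everywhere conclusion into a pointwise
bound by estimates on a specially chosen fundamental domain. They then reach Meyer
sets through a finite index theorem, which is where almost connectedness enters.

Our substitute for the hard step is Lemma~\ref{Walk}. Given $\sigma\in\Sigma$, we
run a random walk on $G$ just long enough that it is likely to make the step
$\sigma$ at some time. The parts of the walk before and after that step, and the
whole walk, are then three random elements at which $b$ is likely to be small.
This bounds $b(\sigma)$. The walk depends on $\sigma$, but the bound does not.

Splitting an element into three factors along a random walk is an idea from
Ozawa's proof. There the middle factor is controlled by passing to a biharmonic
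limit and invoking Kaimanovich's double ergodicity theorem with coefficients
\cite{Ka}; double ergodicity had been used for lattices in \cite{BM1,BM2}.
Letting the walk itself choose the place of the splitting makes the limit and the
ergodic theorem unnecessary. Apart from basic measure theory and topology, the
only result we quote is the continuity of Borel homomorphisms between Polish
groups.

\section{Sections and their cocycles}

\subsection{Basic notions}
From now on $G$ and $\Sigma$ are as in Theorem~\ref{Main}, $m$ is a left Haar
measure on $G$, and $K$ is a compact symmetric identity neighbourhood with
$G=\Sigma K$. A subset of $G$ is \emph{locally finite} if it meets each compact
set in a finite set. All powers of a uniform approximate lattice $\Lambda$ are
locally finite, because $\Lambda^n\subset\Lambda F^{n-1}$.

\begin{definition}
Let $\Delta\supset\Sigma$ be a symmetric subset of $G$ all of whose powers are
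locally finite. A \emph{$\Delta$-section} consists of a standard probability
space $(X,\nu)$ with a measure-preserving Borel right action of $G$, and a Borel
map $s:X\to G$ with relatively compact image, such that
\[
\beta(x,g):=s(x)\,g\,s(xg)^{-1}\in\Delta\qquad(x\in X,\ g\in G).
\]
\end{definition}

The map $\beta$ automatically satisfies
\begin{equation}\label{CocycleId}
\beta(x,gh)=\beta(x,g)\,\beta(xg,h).
\end{equation}

\subsection{Sections from hulls and from model sets}
The hypothesis of Theorem~\ref{Main} is used only in the next lemma. Both
constructions in its proof appear in \cite{BH2}.

\begin{lemma}\label{Exists}
There exists a $\Delta$-section for some $\Delta$.
\end{lemma}

\begin{proof}
Suppose first that $\Sigma\subset\Lambda(W)$. Let
$X:=\Gamma\backslash(G\times H)$, with its invariant probability measure. Since
$X$ is compact, we can patch finitely many local inverses of the projection into
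a Borel lift $(s,s_H):X\to G\times H$ with relatively compact image. Then
$\bigl(\beta(x,g),\,s_H(x)s_H(xg)^{-1}\bigr)\in\Gamma$. So we can take
$\Delta:=\Lambda(V)$, where $V$ is a compact symmetric set containing $W$ and
$s_H(X)s_H(X)^{-1}$. The powers $\Delta^n\subset\Lambda(V^n)$ are locally finite.

Now suppose that $\Sigma\subset\Lambda$ with $\Lambda$ strong. Let $G$ act on the
compact metrizable space $X:=X_\Lambda$ by $P\cdot g:=g^{-1}P$, and let $\nu$ be
an invariant probability measure. Every $P\in X$ meets $K$ and satisfies
$P^{-1}P\subset\Lambda^2$, since these are closed conditions which hold for the
left translates of $\Lambda$. Cover $K$ by compact sets $K_1,\dots,K_n$ with
$K_j^{-1}K_j\cap\Lambda^2=\{e\}$. Then $P\cap K_j$ contains at most one point,
which depends continuously on $P$ on the closed set where it exists. Let
$s(P)^{-1}$ be this point for the first $j$ with $P\cap K_j\neq\emptyset$. Then
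$s$ is Borel with relatively compact image, and
$\beta(P,g)\in P^{-1}gg^{-1}P\subset\Lambda^2$. So we can take
$\Delta:=\Lambda^2$.
\end{proof}

\subsection{Passing to the enveloping group}
The maps which we want to induce are defined only on $\Sigma^\infty$, so $\beta$
has to take its values there. A finite extension of $X$ achieves this.

\begin{lemma}\label{Enveloping}
There exists a $\Delta$-section with $\Delta\subset\Sigma^\infty$.
\end{lemma}

\begin{proof}
Start with any $\Delta$-section $(X,\nu,s)$. Let
$Q:=\Sigma^\infty\backslash\langle\Delta\rangle$, a countable set with base point
$o$. Since $\Delta^2\subset\Sigma(\Delta^3\cap K)$, the subset $o\Delta^2$ of $Q$
is finite. By \eqref{CocycleId}, the formula $(x,c)g:=(xg,c\beta(x,g))$ defines an
action of $G$ on $X\times Q$, and this action preserves the product of $\nu$ with
counting measure. The set
\[
X':=\{z\in X\times Q\mid zg\in X\times o\Delta\text{ for $m$-almost all }g\in G\}
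\]
is $G$-invariant, and it is Borel by Fubini's theorem. As $\beta$ takes values in
$\Delta=\Delta^{-1}$, we have
\[
X\times\{o\}\subset X'\subset X\times o\Delta^2 .
\]
Hence $X'$ has finite positive measure, which we normalize. For each
$c\in o\Delta^2$ choose $t(c)\in\Delta^2$ with $c=o\,t(c)$, and put
$s'(x,c):=t(c)s(x)$. Then $s'$ has relatively compact image, and
\[
s'(x,c)\,g\,s'((x,c)g)^{-1}=t(c)\,\beta(x,g)\,t(c\beta(x,g))^{-1}
\]
lies in $\Delta^5$ and fixes $o$. Thus $s'$ is a
$(\Delta^5\cap\Sigma^\infty)$-section.
\end{proof}

\section{$L^p$-induction}

Fix a $\Delta$-section $(X,\nu,s)$ with $\Delta\subset\Sigma^\infty$, and enlarge
$K$ so that $s(X)\subset K$. In this section $b:\Sigma^\infty\to E$ is a weak
quasi-cocycle with linear part $\pi$, where $E\in\cE$.

\subsection{The induced map}
Let $\widehat E:=L^p(X,\nu;E)\in\cE$. For $g\in G$ and $f\in\widehat E$ put
\[
(\widehat\pi(g)f)(x):=\pi(\beta(x,g))f(xg),\qquad
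\widehat b(g)(x):=b(\beta(x,g)).
\]

\begin{proposition}[cf.\ \cite{BH2}]\label{Induction}
The map $\widehat b$ is a weak quasi-cocycle on $G$ with linear part
$\widehat\pi$. If $b$ is a quasi-cocycle or a cocycle, then so is $\widehat b$.
\end{proposition}

\begin{proof}
We have $\widehat\pi(g)\in O(\widehat E)$ because $\nu$ is invariant. For $g$ in a
compact set $B$, the element $\beta(x,g)$ lies in the finite set
$\Delta\cap KBK$. So $\widehat b$ takes values in $\widehat E$ and is bounded on
compact sets. By Fubini's theorem, $\|\widehat\pi(g)f-f'\|$ and
$\|\widehat b(g)-f'\|$ are Borel functions of $g$ for all $f,f'\in\widehat E$.
As $\widehat E$ is separable, $\widehat\pi$ and $\widehat b$ are Borel.

Writing $\gamma=\beta(x,g)$ and $\gamma'=\beta(xg,h)$, we get from
\eqref{CocycleId} that
\[
\bigl(\widehat b(gh)-\widehat b(g)-\widehat\pi(g)\widehat b(h)\bigr)(x)
=b(\gamma\gamma')-b(\gamma)-\pi(\gamma)b(\gamma'),
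\]
so $D(\widehat b)\le D(b)$. Again by \eqref{CocycleId}, $\widehat\pi$ is a
homomorphism if $\pi$ is. Finally, if $b$ is a cocycle, then
$(\widehat\pi,\widehat b)$ is a Borel homomorphism from $G$ to the Polish group
of affine isometries of $\widehat E$. It is continuous, as is every Borel
homomorphism between Polish groups \cite[Thm.~9.10]{Ke}.
\end{proof}

\subsection{The size of the induced map}
Put $\ell(\gamma):=\|b(\gamma)\|+D(b)$ for $\gamma\in\Sigma^\infty$. By
\eqref{Defect},
\begin{equation}\label{Triangle}
\text{each of $\ell(\gamma)$, $\ell(\gamma')$, $\ell(\gamma\gamma')$ is at most
the sum of the other two.}
\end{equation}
We transport $\ell$ to $G$ by rounding. Enumerate $\Sigma$, and for $g\in G$ let
$[g]$ be the first element of $\Sigma$ such that $g\in[g]K$. The map
$g\mapsto[g]$ is Borel. Set
\[
L(g):=\ell([g]),\qquad C:=\max\{\ell(\gamma)\mid\gamma\in\Delta^4\cap K^2\}<\infty.
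\]
If $\gamma\in\Delta^3$ and $g\in\gamma K$, then
$\gamma^{-1}[g]\in\Delta^4\cap K^2$. Hence \eqref{Triangle} gives
\begin{equation}\label{Rounding}
|\ell(\gamma)-L(g)|\le C\qquad(\gamma\in\Delta^3,\ g\in\gamma K).
\end{equation}
Since $s(x)g=\beta(x,g)s(xg)\in\beta(x,g)K$, we obtain in particular
\begin{equation}\label{Size}
\bigl|\,\|\widehat b(g)(x)\|-L(s(x)g)\bigr|\le C+D(b)\qquad(x\in X,\ g\in G).
\end{equation}

\section{Transfer of analytic properties}

We now prove Theorem~\ref{Main}. Restriction from $G$ to $\Sigma^\infty$
preserves each of the three classes of cocycles, quasi-cocycles and weak
quasi-cocycles, and by Proposition~\ref{Induction} so does induction. We can
therefore treat the three classes together.

\subsection{Haagerup-type properties}
A map which is proper on $G$ restricts to a map on $\Sigma^\infty$ which is
proper on $\Sigma$, because $\Sigma$ is locally finite. Conversely, let
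$b:\Sigma^\infty\to E$ be proper on $\Sigma$. Each sublevel set of $L$ is then
covered by finitely many translates of $K$. By \eqref{Size},
\[
\|\widehat b(g)\|\ge\inf_{k\in K}L(kg)-C-D(b),
\]
so $\widehat b$ is proper on $G$. This proves Theorem~\ref{Main} for the
Haagerup-type properties.

\subsection{Kazhdan-type properties, I: Reduction to a lemma on large sets}
If a weak quasi-cocycle $b$ on $G$ is bounded on $\Sigma$, then it is bounded on
$G=\Sigma K$, since $\|b(\sigma k)\|\le\|b(\sigma)\|+\|b(k)\|+D(b)$. So
Kazhdan-type properties pass from $(\Sigma,\Sigma^\infty)$ to $G$. The remaining
implication of Theorem~\ref{Main} follows from the next statement.

\begin{theorem}\label{Bounded}
Let $b$ be a weak quasi-cocycle on $\Sigma^\infty$. If $\widehat b$ is bounded on
$G$, then $b$ is bounded on $\Sigma$.
\end{theorem}

We shall apply the following lemma to a sublevel set of $L$.

\begin{lemma}\label{Walk}
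Let $A\subset G$ be a Borel set such that
\begin{equation}\label{Large}
m(\{u\in K\mid ug\notin A\})\le\tfrac1{10}\,m(K)\qquad\text{for all }g\in G.
\end{equation}
Then for every $\sigma\in G$ there are $a,a'\in A$ with $[a]\,\sigma\,a'\in A$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Bounded}, assuming Lemma~\ref{Walk}]
The $L^1$-norm on $(X,\nu)$ is at most the $L^p$-norm. So by \eqref{Size} there
is $M>0$ such that $\int_XL(s(x)g)\,d\nu(x)\le M$ for all $g\in G$. For every $x$
we have $K\subset s(x)K^2$, and therefore
\[
\int_KL(ug)\,dm(u)\;\le\;\int_X\int_{K^2}L(s(x)vg)\,dm(v)\,d\nu(x)\;\le\;M\,m(K^2).
\]
Put $R:=10M\,m(K^2)/m(K)$. By Markov's inequality, $A:=\{g\in G\mid L(g)\le R\}$
satisfies \eqref{Large}.

Given $\sigma\in\Sigma$, choose $a,a'$ as in the lemma and let
$\gamma:=[a]\sigma[a']\in\Delta^3$. The element $[a]\sigma a'$ lies in
$A\cap\gamma K$, so $\ell(\gamma)\le R+C$ by \eqref{Rounding}. Applying
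\eqref{Triangle} twice, we conclude that
\[
\|b(\sigma)\|\le\ell(\sigma)\le\ell([a])+\ell(\gamma)+\ell([a'])\le3R+C.\qedhere
\]
\end{proof}

\subsection{Kazhdan-type properties, II: The random walk}
It remains to prove the lemma. Below, ``uniform'' refers to the normalized
restriction of $m$.

\begin{proof}[Proof of Lemma~\ref{Walk}]
Put
\[
S:=K\sigma K,\qquad\delta:=m(K)/m(S)\in(0,1],\qquad N:=\lceil1/\delta\rceil,
\]
so that $1\le N\delta\le2$. Choose $w_0$ uniformly in $K$ and $g_1,\dots,g_N$
uniformly in $S$, all independently. For $1\le i\le N$ define
\[
w_i:=w_0g_1\cdots g_i,\qquad u_i:=\sigma^{-1}[w_{i-1}]^{-1}w_i,\qquad
v_i:=u_ig_{i+1}\cdots g_N .
\]
Then $w_N=[w_{i-1}]\,\sigma\,v_i$ for every $i$. It thus suffices to show that,
with positive probability, there is an $i$ for which $w_{i-1}$, $v_i$ and $w_N$
all lie in $A$.

Call $i$ a \emph{hit} if $u_i\in K$. We have $u_i=\sigma^{-1}kg_i$, where
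$k:=[w_{i-1}]^{-1}w_{i-1}\in K$. So, conditionally on $w_0,\dots,w_{i-1}$, the
element $u_i$ is uniform in $\sigma^{-1}kS$. This set has measure $m(S)$, and it
contains $K$ because $k^{-1}\in K$. Hence, for every Borel set $B\subset K$,
\begin{equation}\label{Hit}
\Prob(u_i\in B\mid w_0,\dots,w_{i-1})=\delta\,\frac{m(B)}{m(K)} .
\end{equation}
This leads to four estimates.
\begin{enumerate}[(i)]
\item By \eqref{Hit} with $B=K$, the probability that there is no hit is
$(1-\delta)^N\le\exp(-1)<\frac12$.
\item For $0\le j\le N$ we have $\Prob(w_j\notin A)\le\frac1{10}$. Indeed, we can
condition on $g_1,\dots,g_j$ and apply \eqref{Large} to $w_0$.
\item By \eqref{Hit} and (ii),
$\Prob(i\text{ is a hit and }w_{i-1}\notin A)\le\frac\delta{10}$.
\item We have $\Prob(i\text{ is a hit and }v_i\notin A)\le\frac\delta{10}$.
Indeed, $g:=g_{i+1}\cdots g_N$ is independent of $u_i$, so we can condition on it
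and apply \eqref{Hit} and \eqref{Large} with $B=\{u\in K\mid ug\notin A\}$.
\end{enumerate}
The event in (i), the event $w_N\notin A$, and the $2N$ events in (iii) and (iv)
have total probability less than
\[
\frac12+\frac1{10}+2N\cdot\frac\delta{10}\;\le\;1 .
\]
So with positive probability none of them occurs. In that case there is a hit
$i$, and $w_{i-1},v_i,w_N\in A$. Take $a:=w_{i-1}$ and $a':=v_i$.
\end{proof}

The proof of Theorem~\ref{Main} is now complete.

\begin{thebibliography}{BM2}

\bibitem[BH1]{BH1} M.~Bj\"orklund and T.~Hartnick, \emph{Approximate lattices},
Duke Math. J. \textbf{167} (2018), 2903--2964.

\bibitem[BH2]{BH2} M.~Bj\"orklund and T.~Hartnick, \emph{Analytic properties of
approximate lattices}, Ann. Inst. Fourier \textbf{70} (2020), 1903--1950.
Theorem numbers refer to arXiv:1709.09942.

\bibitem[BM1]{BM1} M.~Burger and N.~Monod, \emph{Bounded cohomology of lattices in
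higher rank Lie groups}, J. Eur. Math. Soc. \textbf{1} (1999), 199--235.

\bibitem[BM2]{BM2} M.~Burger and N.~Monod, \emph{Continuous bounded cohomology and
applications to rigidity theory}, Geom. Funct. Anal. \textbf{12} (2002),
219--280.

\bibitem[CI]{CI} I.~Chifan and A.~Ioana, \emph{On relative property (T) and
Haagerup's property}, Trans. Amer. Math. Soc. \textbf{363} (2011), 6407--6420.

\bibitem[Co]{Co} Y.~de Cornulier, \emph{Relative Kazhdan property}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{39} (2006), 301--333.

\bibitem[Ka]{Ka} V.~A. Kaimanovich, \emph{Double ergodicity of the Poisson boundary
and applications to bounded cohomology}, Geom. Funct. Anal. \textbf{13} (2003),
852--861.

\bibitem[Ke]{Ke} A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate
Texts in Mathematics 156, Springer, 1995.

\bibitem[Ma1]{Ma1} S.~Machado, \emph{Approximate lattices in higher-rank
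semi-simple groups}, arXiv:2011.01835.

\bibitem[Ma2]{Ma2} S.~Machado, \emph{The definitions of approximate lattices},
arXiv:2310.10256.

\bibitem[Oz]{Oz} N.~Ozawa, \emph{Quasi-homomorphism rigidity with non-commutative
targets}, J. Reine Angew. Math. \textbf{655} (2011), 89--104.

\bibitem[Sh]{Sh} Y.~Shalom, \emph{Rigidity of commensurators and irreducible
lattices}, Invent. Math. \textbf{141} (2000), 1--54.

\end{thebibliography}

\end{document}
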